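\documentclass{amsart}
\usepackage[top=1in, bottom=1in, left=1.375in, right=1.375in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\om}{\omega}
\newcommand{\Lam}{\Lambda}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\les}{\lesssim}

\title[Global well-posedness for the viscous gCLM equation]{Global Well-Posedness for the Viscous Generalized Constantin--Lax--Majda Equation for All $a<0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

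\begin{abstract}
We consider the generalized Constantin--Lax--Majda equation with dissipation,
\[
\om_t+au\om_x=u_x\om-\nu\Lam^\g\om,\qquad u_x=H\om,
\]
on the real line and on the circle. For the full Laplacian, $\g=2$, we prove global regularity for every $a<0$, with no restriction on the size, sign or symmetry of the data. The result is sharp, since solutions blow up when $a=0$, and it confirms a recent numerical prediction of Lushnikov, Siegel, Silantyev and Ambrose. For $-1<a<0$ we obtain the same conclusion for all $\g\in(\frac{2-2a}{1-3a},2]$. The proof rests on a minimum principle for the primitive of $\om$ and a sharp inequality on its level sets. Together they give coercive estimates for general data that are uniform as $\nu\to0$.
\end{abstract}

\maketitle

\section{Introduction}

The equation $\om_t=\om H\om$ of Constantin, Lax and Majda \cite{CLM} is the simplest model of vortex stretching in a three-dimensional incompressible flow. De Gregorio \cite{DG} restored the transport term, and Okamoto, Sakajo and Wunsch \cite{OSW} gave that term an arbitrary real weight $a$. Adding dissipation \cite{Schochet,Wunsch} leads to the generalized Constantin--Lax--Majda equation (gCLM)
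\begin{equation}\label{eq:gclm}
\om_t+au\om_x=u_x\om-\nu\Lam^\g\om,\qquad u_x=H\om .
\end{equation}
Here $x\in\Omega$, where $\Omega$ is $\R$ or $\T=\R/2\pi\mathbb Z$, $H$ is the Hilbert transform, $\Lam=H\partial_x=(-\partial_{xx})^{1/2}$ and $\nu>0$. For $\g=2$, \eqref{eq:gclm} is a model of the Navier--Stokes vorticity equation, and the basic question is for which $a$ viscosity prevents singularities.

We prove that it does so for every $a<0$. Thus the blowup of the viscous Constantin--Lax--Majda equation is destroyed, for all data, by an arbitrarily weak transport term with negative weight.

\subsection{Previous works}
Without dissipation, singularities form for every $a\le0$. See \cite{CLM} for $a=0$, C\'ordoba, C\'ordoba and Fontelos \cite{CCF} for $a=-1$, and Castro and C\'ordoba \cite{CC} for $a<0$. Smooth self-similar blowup was found for small $|a|$ by Elgindi and Jeong \cite{EJ} and for $a=1$ by Chen, Hou and Huang \cite{CHH}. For all $a\le1$, profiles were constructed in \cite{HQWW} and asymptotically self-similar blowup from $C_c^\infty$ data in \cite{HL}. Recent results on the circle can be found in \cite{HQS}.

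For $\g=2$, blowup was proved at $a=0$ by Schochet \cite{Schochet} on $\R$ and by Sakajo \cite{Sakajo} on $\T$, and for $a$ near $\frac12$ by Chen \cite{Chen}.

Chen's paper is the starting point of this work. For $a\le-1$ he showed that $\|\om\|_{L^{|a|}}$ does not increase, and he deduced global well-posedness on $\R$ for $\g\ge|a|^{-1}$. The case $a=-1$ goes back to \cite{CCF,Dong}, and in that case blowup occurs for $\g<\frac12$ \cite{LR,SV}. For $a>-1$ and dissipation slightly stronger than $\Lam$, Chen proved global existence for data of one sign and for odd data that are nonnegative on $(0,\infty)$. For odd data of the opposite sign, the class in which singularities are observed, he obtained a blowup criterion. On $\T$, Ambrose, Lushnikov, Siegel and Silantyev \cite{ALSS} proved global existence for small data, for all $a$ and $\g\geq1$.

Both \cite{Chen} and \cite{ALSS} identify the obstacle for $a>-1$: no coercive estimate was known for general data. An isolated exception is $a=-\frac12$, where the inviscid equation is a geodesic equation and conserves the $\dot H^{-1/2}$ norm of $\om$; see \cite{BKP}. Very recently, Lushnikov, Siegel, Silantyev and Ambrose \cite{LSSA} studied odd solutions of \eqref{eq:gclm} with $\g=2$ numerically. They found blowup for $0\le a\le1$ and no sign of it for $a<0$. To our knowledge, apart from what the conservation law gives at $a=-\frac12$, global regularity for large data has been open in the whole range $-1<a<0$.

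\subsection{Scaling and the critical dissipation}
We work with a primitive $\theta$ of $\om$. On $\R$, and on $\T$ for data of zero mean, it satisfies
\begin{equation}\label{eq:theta}
\theta_t+au\theta_x=(1+a)Q(\theta)-\nu\Lam^\g\theta,\qquad u_x=\Lam\theta,
\end{equation}
where
\begin{equation}\label{eq:Q}
Q(\theta)(x)=\frac2\pi\iint_{y<x<z}\frac{(\theta(y)-\theta(x))(\theta(z)-\theta(x))}{(z-y)^3}\,dy\,dz .
\end{equation}
Equation \eqref{eq:theta} is invariant under $\theta\mapsto\lambda^{\g-1}\theta(\lambda x,\lambda^\g t)$. A bound for $\theta$ in $L^p$ is therefore critical when $\g=1+1/p$.

Two features of \eqref{eq:theta} explain the role of $a=0$. First, $Q(\theta)\ge0$ at a global minimum of $\theta$, so $\inf\theta$ cannot decrease when $a\ge-1$. Second, $Q(\theta)$ has zero mean on $\T$, so that
\begin{equation}\label{eq:mass}
\frac d{dt}\int_\T\theta=a\|\Lam^{1/2}\theta\|_{L^2}^2 .
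\end{equation}
For $-1\le a<0$ these two facts bound $\theta-\min\theta$ in $L^1$, which is critical for the Laplacian. We will improve this to a bound in $L^p$ for $1<p<p_*(a)$, where
\begin{equation}\label{eq:exponents}
p_*(a)=\frac{1-3a}{1+a},\qquad \g_*(a)=1+\frac1{p_*(a)}=\frac{2-2a}{1-3a},\qquad -1<a<0 .
\end{equation}
As $a$ runs from $-1$ to $0$, $\g_*(a)$ increases from $1$ to $2$.

\subsection{Main results}
The velocity is determined by $\om$ up to a function of time, and changing this function only translates the solution. We fix it by $\int_\T u=0$ on the circle and by $\int_\R u\,(1+x^2)^{-1}dx=0$ on the line. A \emph{solution} on $[0,T]$ is a function $\om\in C([0,T];H^1)\cap L^\infty(0,T;L^1)$ that satisfies \eqref{eq:gclm} in the sense of distributions.

\begin{thm}[Global well-posedness for all $a<0$]\label{thm:main}
Let $a<0$, $\nu>0$, $\g=2$, and let $\Omega$ be $\R$ or $\T$. For every $\om_0\in L^1\cap H^1(\Omega)$, equation \eqref{eq:gclm} has a unique global solution with $\om(\cdot,0)=\om_0$. It belongs to $C((0,\infty);H^k)$ for every $k$.
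\end{thm}

\begin{remark}
The theorem fails at $a=0$ on both domains \cite{Schochet,Sakajo}. Schochet's singular solutions are rational in $x$ and decay like $x^{-2}$, so their data lie in $L^1\cap H^1$. On $\R$, the case $a\le-1$ is contained in \cite{Chen}. The new range is $-1<a<0$, and there we can allow weaker dissipation.
\end{remark}

\begin{thm}[Fractional dissipation and decay]\label{thm:frac}
Let $-1<a<0$, $\nu>0$ and $\g_*(a)<\g\le2$. Then the conclusions of Theorem \ref{thm:main} hold. If $\Omega=\T$ and $\om_0$ has zero mean, then moreover $\|\om(t)\|_{H^1}\le Ce^{-\nu t/2}$, with $C=C(\om_0,a,\g,\nu)$.
\end{thm}

\begin{remark}
The limit $\g_*(-1^+)=1$ matches the exponent $|a|^{-1}$ of \cite{Chen}. At $a=-\frac12$ we have $\g_*=\frac65$, whereas the conserved $\dot H^{-1/2}$ norm is critical for $\g=\frac32$. We do not know whether $\g_*(a)$ is the true threshold for fractional dissipation.
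\end{remark}

Both theorems come from the next estimate, which uses no smoothing from the dissipation.

\begin{thm}[A priori estimates for general data]\label{thm:apriori}
Let $-1<a<0$, $1<p<p_*(a)$, $1<\g\le2$ and $\nu>0$. Let $\om\not\equiv0$ be a solution on $[0,T]$. There is a constant $C=C(a,p)$ for which the following holds.

(a) Let $\Omega=\R$ and $M=\|\om_0\|_{L^1}$. Let $\theta$ be the primitive of $\om$ that solves \eqref{eq:theta} with $\theta(x,0)=2M+\int_{-\infty}^x\om_0$. Then $\theta\ge M$, and
\[
\sup_{0\le t\le T}\ \sup_{\xi\in\R}\ \frac1R\int_{\xi-R}^{\xi+R}\theta(x,t)^p\,dx\le CM^p
\qquad\text{whenever } R\ge C\big(MT+(\nu T)^{1/\g}\big).
\]

(b) If $\Omega=\T$ and $\om_0$ has zero mean, then $\|\theta-\min\theta\|_{L^p}$ is non-increasing in time.
\end{thm}

\begin{remark}
The heart of the proof is the inequality
\begin{equation}\label{eq:key}
\int_{\{\theta>k\}}Q(\theta)\,dx\le\frac k4\int_{\{\theta>k\}}\Lam\theta\,dx,\qquad \theta\ge0,\quad k>0,
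\end{equation}
in which the constant $\frac14$ is optimal. When $a<0$, transport shrinks the set $\{\theta>k\}$ at the rate $|a|\int_{\{\theta>k\}}\Lam\theta$, and \eqref{eq:key} compares the source $Q$ with this rate. For $a=-1$ the source is absent, and both \eqref{eq:mass} and the decay of level sets are known \cite{CCF,SV}; Silvestre and Vicol \cite{SV} built a De Giorgi argument on the latter. The minimum principle for $a>-1$ and the inequality \eqref{eq:key} appear to be new. On the line we localize them in the spirit of the uniformly local energy estimates of Lemari\'e-Rieusset \cite{Lem}.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:primitive} derives \eqref{eq:theta} and the minimum principle. Section \ref{sec:level} proves \eqref{eq:key} in a weighted form. Theorems \ref{thm:frac} and \ref{thm:apriori} are proved for the line in Section \ref{sec:line} and for the circle in Section \ref{sec:circle}, which ends with the proof of Theorem \ref{thm:main}. The Appendix contains the local theory and some standard facts about $H$ and $\Lam^\g$.

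\vspace{0.1in}
\paragraph{\bf Notations}
Integrals with no domain indicated are over $\R$ or $\R^2$. We write $\|\cdot\|_q$ for the $L^q(\Omega)$ norm, and $A\les B$ for $A\le CB$. Constants may change from line to line. Functions on $\T$ are identified with periodic functions on $\R$. On both domains,
\[
\Lam^\g f(x)=c_\g\,P.V.\!\int\frac{f(x)-f(y)}{|x-y|^{1+\g}}\,dy\quad(0<\g<2),\qquad c_1=\frac1\pi .
\]
Throughout, $\vp(x)=(1+x^2)^{-1}$.

\section{The Equation for the Primitive}\label{sec:primitive}

\subsection{The operator $Q$}
If $f$ is bounded and Lipschitz on $\R$, the integral \eqref{eq:Q} defining $Q(f)$ converges absolutely and is bounded in $x$. Indeed,
\[
\int_0^\infty\!\!\int_0^\infty\frac{\min(1,r)\min(1,r')}{(r+r')^3}\,dr\,dr'<\infty .
\]
Adding a constant to $f$ does not change $Q(f)$. We denote by $Q(f,g)$ the symmetric bilinear form with $Q(f,f)=Q(f)$.

\begin{lem}\label{lem:Q}
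Let $f$ be bounded and Lipschitz on $\R$.

(a) If $f$ attains its global minimum at $x$, then $Q(f)(x)\ge0$.

(b) If $f_x\in C^{1/2}(\R)$, then $\partial_xQ(f)=f_x\Lam f$.

(c) For every nonnegative $w\in L^1(\R)$,
\begin{equation}\label{eq:trap}
\int w\,Q(f)=\frac1\pi\iint_{y<z}\frac{(f(y)-f(z))^2}{(z-y)^2}\Big(\frac{w(y)+w(z)}2-\frac1{z-y}\int_y^zw\Big)dy\,dz .
\end{equation}
\end{lem}

\begin{proof}
Part (a) is clear from \eqref{eq:Q}. For (b), set
\[
L_\pm(x,s)=s\int_0^\infty\big(f(x\pm r)-f(x)\big)e^{-sr}\,dr,\qquad s>0 .
\]
Since $2(r+r')^{-3}=\int_0^\infty s^2e^{-s(r+r')}ds$, we have $Q(f)=\frac1\pi\int_0^\infty L_+L_-\,ds$. Integration by parts in $r$ gives $\partial_xL_\pm=-f_x\pm sL_\pm$, and hence
\[
\partial_x(L_+L_-)=-f_x\,(L_++L_-).
\]
As $|L_++L_-|\les\min(1,s^{-3/2})$, we may differentiate under the integral sign. It remains to note that
\[
\int_0^\infty(L_++L_-)\,ds=\int_0^\infty\frac{f(x+r)+f(x-r)-2f(x)}{r^2}\,dr=-\pi\Lam f(x).
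\]

For (c), write twice the numerator in \eqref{eq:Q} as
\[
(f(y)-f(x))^2+(f(z)-f(x))^2-(f(y)-f(z))^2 .
\]
Each square is $O(\min(1,(z-y)^2))$, so it is integrable against $w(x)(z-y)^{-3}$ on $\{y<x<z\}$. Integrate the first square in $z$, using $\int_x^\infty(z-y)^{-3}dz=\frac12(x-y)^{-2}$. Integrate the second in $y$ and the third in $x$. This gives \eqref{eq:trap}.
\end{proof}

\subsection{The minimum principle}
Let $1<\g\le2$, and let $\om$ be a solution on $\R\times[0,T]$. Write \eqref{eq:gclm} as
\begin{equation}\label{eq:cons}
\om_t+a(u\om)_x=(1+a)\om H\om-\nu\Lam^\g\om .
\end{equation}
Every primitive $\theta$ of $\om(\cdot,t)$ is bounded and has $\theta_x\in H^1\subset C^{1/2}$. Moreover $\Lam\theta=H\om$, so $\om H\om=\partial_xQ(\theta)$ by Lemma \ref{lem:Q}(b). The quantities $u\theta_x$, $Q(\theta)$ and $\Lam^\g\theta$ depend only on $\om$. Given a primitive $\theta_0$ of $\om_0$, we can therefore integrate \eqref{eq:theta} in time, and by \eqref{eq:cons} the resulting function $\theta$ satisfies $\theta_x=\om$.

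Since $\|u_x\|_2=\|\om\|_2$, our normalization of $u$ gives
\begin{equation}\label{eq:ugrowth}
|u(x,t)|\les\|\om(t)\|_2\,(1+|x|)^{1/2}.
\end{equation}
Hence $\int\theta\vp$ is Lipschitz in $t$. The oscillation of $\theta$ is at most $\|\om\|_1$, so $\theta$ is bounded and continuous on $\R\times[0,T]$. By Proposition \ref{prop:local}, for $t>0$ it is $C^1$ in $(x,t)$ and has bounded $x$-derivatives of all orders.

\begin{prop}\label{prop:min}
If $a\ge-1$, then $\theta\ge\inf\theta_0$ on $\R\times[0,T]$.
\end{prop}

\begin{proof}
Let $\psi=(1+x^2)^{1/8}$. Then $|\psi(x+h)-\psi(x)|\les\min(|h|,|h|^{1/4})$ and $\psi''$ is bounded. Consequently $Q(\psi)$, $Q(\theta,\psi)$ and $\Lam^\g\psi$ are well defined and bounded. By \eqref{eq:ugrowth}, $u\psi'$ is bounded too.

For $0<\e<1$, the function $v=\theta+\e\psi$ attains its minimum $\mu_\e(t)$ in a compact set independent of $t$. So $\mu_\e$ is continuous on $[0,T]$ and locally Lipschitz on $(0,T]$. At a minimum point we have $v_x=0$, $Q(v)\ge0$ and $\Lam^\g v\le0$. Evaluating \eqref{eq:theta} there, we get for a.e.\ $t$
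\[
\mu_\e'=a\e u\psi'+(1+a)\big(Q(v)-2\e Q(\theta,\psi)-\e^2Q(\psi)\big)-\nu\Lam^\g v+\nu\e\Lam^\g\psi\ge-C\e .
\]
Thus $\theta+\e\psi\ge\inf\theta_0-C\e T$. Let $\e\to0$.
\end{proof}

\section{An Inequality on Level Sets}\label{sec:level}

In this section $\theta\ge0$ is a bounded Lipschitz function on $\R$. Fix $\xi\in\R$ and $R>0$, and set
\[
w(x)=\vp\Big(\frac{x-\xi}R\Big),\qquad \rho(h)=\min\Big(1,\frac{|h|}R\Big).
\]
From $|w'|\le w/R$ we get $w(y)\ge e^{-|x-y|/R}w(x)$, and hence
\begin{equation}\label{eq:w}
w(x)-w(y)\le w(x)\rho(x-y)\qquad\text{for all }x,y .
\end{equation}

\subsection{A single level}
We begin with a fact about subsets of the half-line.

\begin{lem}\label{lem:set}
Let $B\subset(0,\infty)$ be a measurable set that contains an interval $(0,d)$. Put $B^c=(0,\infty)\setminus B$ and $\ell(r)=|B\cap(0,r)|$. Then
\[
\int_{B^c}\Big(1-\frac{2\ell(r)}r\Big)_+\frac{dr}{r^2}\le\frac14\int_{B^c}\frac{dr}{r^2}.
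\]
\end{lem}

\begin{proof}
For $0<\ell\le r$ define
\[
V(r,\ell)=\frac1{4r}-\frac1{4\ell}\quad\text{if }r\le2\ell,\qquad
V(r,\ell)=\frac\ell{r^2}-\frac3{4r}\quad\text{if }r\ge2\ell .
\]
This function is $C^1$ and nonpositive, $V(d,d)=0$, and
\[
V_r=\frac1{r^2}\Big(\Big(1-\frac{2\ell}r\Big)_+-\frac14\Big).
\]
Furthermore $V_r+V_\ell$ equals $\frac14(\ell^{-2}-r^{-2})$ in the first region and $r^{-2}(\frac74-\frac{2\ell}r)$ in the second. Both expressions are nonnegative. Since $\ell'=1_B$ a.e., it follows that $\frac d{dr}V(r,\ell(r))\ge1_{B^c}V_r$ a.e. Therefore
\[
\int_{B^c\cap(d,L)}V_r(r,\ell(r))\,dr\le V(L,\ell(L))\le0 .
\]
Let $L\to\infty$.
\end{proof}

\begin{prop}\label{prop:level}
Let $k>0$, $A=\{\theta>k\}$, $f=(\theta-k)_+$ and $g=(k-\theta)_+$. Then
\begin{equation}\label{eq:level}
\begin{aligned}
\int_Aw\,Q(\theta)\le{}&\frac k{4\pi}\int_A\int_{A^c}w(x)\frac{\theta(x)-\theta(y)}{(x-y)^2}\,dy\,dx\\
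&+\frac1\pi\iint w(x)\rho(x-y)\,\frac{\frac12(f(x)-f(y))^2+2f(x)g(y)}{(x-y)^2}\,dy\,dx .
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Since $\theta=k+f-g$, we have
\[
\int_Aw\,Q(\theta)=\int_Aw\,Q(g)+\int_Aw\,Q(f)-2\int_Aw\,Q(f,g)=:I+II+III .
\]
The hypothesis $\theta\ge0$ enters only through the bound $0\le g\le k$.

For $I$, let $x\in A$, so that $g(x)=0$ and
\[
Q(g)(x)=\frac2\pi\int_0^\infty\!\!\int_0^\infty\frac{g(x-r)g(x+r')}{(r+r')^3}\,dr\,dr' .
\]
Bound the factor at the point farther from $x$ by $k$, and use $\int_r^\infty2(r+r')^{-3}dr'=\frac1{4r^2}$. This gives
\begin{equation}\label{eq:I}
I\le\frac k{4\pi}\int_A\int_{A^c}\frac{w(x)g(y)}{(x-y)^2}\,dy\,dx .
\end{equation}

For $II$, note that $f$ attains its minimum at every point of $A^c$. Hence $Q(f)\ge0$ on $A^c$, and $II\le\int w\,Q(f)$. By \eqref{eq:w}, the last factor in \eqref{eq:trap} is at most $\frac12(w(y)+w(z))\rho(z-y)$. So
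\begin{equation}\label{eq:II}
II\le\frac1{2\pi}\iint w(x)\rho(x-y)\frac{(f(x)-f(y))^2}{(x-y)^2}\,dy\,dx .
\end{equation}

For $III$, we use $g=0$ on $A$ to write $III=J_++J_-$, where
\[
J_+=\frac2\pi\int_Aw(x)\iint_{y<x<z}\frac{(f(x)-f(y))\,g(z)}{(z-y)^3}\,dy\,dz\,dx
\]
and $J_-$ is the same expression with $y$ and $z$ exchanged in the numerator. For any two points $x,z$ we have $f(x)g(z)\le(\theta(x)-\theta(z))^2\les\min(1,(z-x)^2)$. Thus the terms of $J_+$ containing $f(x)$ and $f(y)$ converge separately. Integrate the first in $y$. Integrate the second in $x$, and then rename $y$ as $x$. We obtain
\[
J_+=\frac1\pi\iint_{x<z}\frac{f(x)g(z)}{(z-x)^2}\Big(w(x)-\frac2{z-x}\int_{A\cap(x,z)}w\Big)dz\,dx .
\]
Fix $x\in A$, and put $r=z-x$ and $\ell(r)=|A\cap(x,x+r)|\le r$. By \eqref{eq:w}, the bracket is at most
\[
w(x)\Big(1-\frac{2\ell(r)}r+2\rho(r)\Big).
\]
Since $A$ is open, Lemma \ref{lem:set} applies to $B=\{r>0:x+r\in A\}$. Together with $0\le g\le k\,1_{A^c}$, it yields
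\[
\int_0^\infty g(x+r)\Big(1-\frac{2\ell(r)}r\Big)\frac{dr}{r^2}\le\frac k4\int_{A^c\cap(x,\infty)}\frac{dz}{(z-x)^2}.
\]
The term $J_-$ is the mirror image of $J_+$. Adding the two, we find
\begin{equation}\label{eq:III}
III\le\frac k{4\pi}\int_A\int_{A^c}\frac{w(x)f(x)}{(x-y)^2}\,dy\,dx+\frac2\pi\iint w(x)\rho(x-y)\frac{f(x)g(y)}{(x-y)^2}\,dy\,dx .
\end{equation}
For $x\in A$ and $y\in A^c$ we have $f(x)+g(y)=\theta(x)-\theta(y)$. So \eqref{eq:I}, \eqref{eq:II} and \eqref{eq:III} add up to \eqref{eq:level}.
\end{proof}

\begin{remark}
Let $0\le\theta\in C_c^2(\R)$. By antisymmetry,
\[
\int_A\Lam\theta=\frac1\pi\int_A\int_{A^c}\frac{\theta(x)-\theta(y)}{(x-y)^2}\,dy\,dx .
\]
Letting $R\to\infty$ in \eqref{eq:level} then gives \eqref{eq:key}. To see that $\frac14$ is optimal, suppose that $\theta$ has the unique maximum $\theta(0)=1$. As $k\uparrow1$, the ratio of the two integrals in \eqref{eq:key} tends to $Q(\theta)(0)/\Lam\theta(0)$. For suitable approximations of $1_{[-1,1]}$, the numerator tends to $\frac1{2\pi}$ and the denominator to $\frac2\pi$.
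\end{remark}

\subsection{Integration over the levels}
For $p>1$ define
\[
E(x,y)=\frac{(\theta(x)^p-\theta(y)^p)(\theta(x)-\theta(y))}{\pi(x-y)^2},
\]
so that $0\le E\les\min(1,|x-y|^{-2})$. Set
\begin{equation}\label{eq:DR}
\cD=\iint_{\theta(x)>\theta(y)}w(x)E(x,y)\,dy\,dx,\qquad \cR=\iint w(x)\rho(x-y)E(x,y)\,dy\,dx .
\end{equation}

\begin{prop}\label{prop:p}
For $p>1$,
\[
p\int w\,\theta^{p-1}Q(\theta)\le\frac{p-1}4\,\cD+2p\,\cR .
\]
\end{prop}

\begin{proof}
Multiply \eqref{eq:level} by $\sigma(k)=p(p-1)k^{p-2}$ and integrate over $k>0$. The left side becomes $p\int w\theta^{p-1}Q(\theta)$. On the right we use the following relations, valid for $X>Y\ge0$:
\begin{align*}
\int_Y^Xk\sigma(k)\,dk&=(p-1)(X^p-Y^p),\\
\int_0^\infty\big((X-k)_+-(Y-k)_+\big)^2\sigma(k)\,dk&\le(X-Y)(X^p-Y^p),\\
\int_Y^X(X-k)(k-Y)\sigma(k)\,dk&\le(p-1)(X-Y)(X^p-Y^p).
\end{align*}
The second holds because $\int_0^\infty(X-k)_+\sigma\,dk=X^p$. The third follows from the first, since $(X-k)(k-Y)\le(X-Y)k$. The right side is thus at most $\frac{p-1}4\cD+(\frac12+2(p-1))\cR$.
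\end{proof}

\begin{cor}\label{cor:torus}
If $0\le\theta\in C^2(\T)$ and $p>1$, then
\[
p\int_\T\theta^{p-1}Q(\theta)\le\frac{p-1}4\int_\T\theta^p\Lam\theta,\qquad\text{and}\qquad\int_\T\theta^p\Lam\theta\ge0 .
\]
\end{cor}

\begin{proof}
If $h$ is bounded and periodic, then $(\pi R)^{-1}\int wh$ tends to the mean of $h$ as $R\to\infty$. Now $\cD=\int w\,d$, where $d(x)=\int_{\theta(y)<\theta(x)}E(x,y)\,dy$ is nonnegative, bounded and periodic. Symmetrizing the kernel of $\Lam$ shows that $d$ and $\theta^p\Lam\theta$ have the same mean. Also
\[
\cR\les R\int\rho(h)\min(1,h^{-2})\,dh=o(R).
\]
Divide the inequality of Proposition \ref{prop:p} by $\pi R$ and let $R\to\infty$.
\end{proof}

\section{Global Well-Posedness on the Real Line}\label{sec:line}

\subsection{Weighted $L^p$ estimate}
On the line, $\theta-\inf\theta$ need not lie in $L^p$. We therefore integrate against a weight that moves with the local mean of the velocity.

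\begin{proof}[Proof of Theorem \ref{thm:apriori}(a)]
We have $M\le\theta_0\le3M$, so $\theta\ge M$ by Proposition \ref{prop:min}. Constants in this proof depend only on $a$, $p$ and any indicated parameter. Let
\[
N(t)=\sup_{\xi\in\R}\int\theta(x,t)^p\vp(x-\xi)\,dx .
\]
This function is bounded and lower semicontinuous on $[0,T]$. We will show that
\begin{equation}\label{eq:N}
N(t)\le N(0)+C\int_0^t\big(N^{1+1/p}+\nu N\big)\,ds .
\end{equation}
The argument uses only the relation $u_x=\Lam\theta$, and not the normalization of $u$.

Let $\bar u(\xi,t)=\frac1\pi\int u(x,t)\vp(x-\xi)\,dx$. This function is continuous, and it is uniformly Lipschitz in $\xi$. So through any point $(\xi_1,t_1)$ there is a curve $\xi(t)$, $0\le t\le t_1$, with $\dot\xi=a\bar u(\xi,t)$. We use the notation of Section \ref{sec:level} with $R=1$ and $w(x)=\vp(x-\xi(t))$. Put
\[
P(t)=\int w\,\theta^p,\qquad Z(t)=\int w\,\theta^{p+1}.
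\]
By \eqref{eq:ugrowth}, for $t>0$ we may differentiate under the integral sign and integrate by parts. This gives
\begin{align*}
P'&=a\int w\,\theta^p\Lam\theta+(1+a)p\int w\,\theta^{p-1}Q(\theta)+a\int w'\,(u-\bar u(\xi,t))\,\theta^p-\nu p\int w\,\theta^{p-1}\Lam^\g\theta\\
&=:I+II+III+IV .
\end{align*}

For $I$, symmetrize the kernel of $\Lam$ to get
\[
\int w\,\theta^p\Lam\theta=\cD-\frac1\pi\iint_{\theta(x)>\theta(y)}(w(y)-w(x))\,\theta(y)^p\,\frac{\theta(x)-\theta(y)}{(x-y)^2}\,dy\,dx .
\]
By \eqref{eq:w}, $w(y)-w(x)\le w(y)\rho(x-y)$. For $X>Y\ge0$ and $0<\delta<1$,
\[
\rho\,Y^p(X-Y)\le\delta\,Y^{p-1}(X-Y)^2+\frac{\rho^2}{4\delta}Y^{p+1}\le\delta(X^p-Y^p)(X-Y)+\frac{\rho^2}{4\delta}Y^{p+1}.
\]
We also have $w(y)\le w(x)+w(y)\rho(x-y)$ and $\int\rho(h)^2h^{-2}dh=4$. Therefore
\[
\int w\,\theta^p\Lam\theta\ge\cD-\delta(\cD+\cR)-\delta^{-1}Z .
\]
Since $a<0$, this means that
\begin{equation}\label{eq:lineI}
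I\le-|a|(1-\delta)\cD+\cR+\delta^{-1}Z .
\end{equation}

For $II$, Proposition \ref{prop:p} gives
\begin{equation}\label{eq:lineII}
II\le\frac{(1+a)(p-1)}4\,\cD+2p\,\cR .
\end{equation}

For $III$, we use $|w'|\le w$, H\"older's inequality, and Lemma \ref{lem:riesz} with $q=p+1$. For $IV$, we use \eqref{eq:convex} and \eqref{eq:phi}. The result is
\begin{equation}\label{eq:lineIII}
III\le CZ,\qquad IV\le-\nu\int\theta^p\Lam^\g w\le2\nu P .
\end{equation}

Next we estimate $\cR$. If $|x-y|\le1$, then $w(y)\le3w(x)$. As $E$ is symmetric and vanishes when $\theta(x)=\theta(y)$, it follows that
\begin{equation}\label{eq:near}
\iint_{|x-y|\le1}w(x)E(x,y)\,dy\,dx\le4\cD .
\end{equation}
The region $|x-y|\le\delta$ thus contributes at most $4\delta\cD$ to $\cR$. In the region $|x-y|>\delta$,
\[
E(x,y)\le C_\delta\,\vp(x-y)\big(\theta(x)^{p+1}+\theta(y)^{p+1}\big).
\]
Since $\vp*\vp\le2\pi\vp$, we obtain
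\begin{equation}\label{eq:R}
\cR\le4\delta\cD+C_\delta Z .
\end{equation}

By \eqref{eq:exponents}, the condition $p<p_*(a)$ says exactly that
\begin{equation}\label{eq:kappa}
\kappa:=|a|-\frac{(1+a)(p-1)}4>0 .
\end{equation}
Combine \eqref{eq:lineI}, \eqref{eq:lineII}, \eqref{eq:lineIII} and \eqref{eq:R}, and fix $\delta=\delta(a,p)$ small. Then
\begin{equation}\label{eq:P}
P'\le-\frac\kappa2\cD+CZ+2\nu P .
\end{equation}

It remains to estimate $Z$. Let $h=\theta^{(p+1)/2}$ and $0<\e<1$. The mean of $\theta^p$ over $(x-\e,x+\e)$ is at most $N/\e$. Since $\frac{p+1}2\le p$, the mean of $h$ over this interval is at most $(N/\e)^{(p+1)/(2p)}$. Comparing $h(x)$ with this mean, we get
\[
h(x)^2\le\e\int_{|x-y|<\e}\frac{(h(x)-h(y))^2}{(x-y)^2}\,dy+2(N/\e)^{1+1/p}.
\]
By \eqref{eq:elem}, the integrand is at most $CE(x,y)$. Multiply by $w(x)$, integrate, and use \eqref{eq:near}. This gives
\[
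Z\le C\e\cD+C_\e N^{1+1/p}.
\]
For small $\e$, \eqref{eq:P} now yields $P'\le C(N^{1+1/p}+\nu N)$. Integrating over $[0,t_1]$ and taking the supremum over $\xi_1$ proves \eqref{eq:N}.

We have $N(0)\le\pi(3M)^p$. A continuity argument applied to the right side of \eqref{eq:N} shows that
\begin{equation}\label{eq:short}
N(t)\le2\pi(3M)^p\qquad\text{for }t\le\min\Big(T,\frac c{M+\nu}\Big),
\end{equation}
where $c=c(a,p)\in(0,1)$.

Finally, we rescale. The pair $\theta(Rx,Rt)$, $u(Rx,Rt)$ solves \eqref{eq:theta} on $[0,T/R]$ with viscosity $\nu R^{1-\g}$, and its initial datum still lies between $M$ and $3M$. So \eqref{eq:short} applies to it, with $\nu R^{1-\g}$ in place of $\nu$. If $R\ge\frac2c(MT+(\nu T)^{1/\g})$, then $T/R\le c/(M+\nu R^{1-\g})$, and the bound holds on the whole interval $[0,T/R]$. Since $\vp\ge\frac12$ on $[-1,1]$, this is the desired estimate.
\end{proof}

\subsection{From $L^p$ to $H^1$}\label{sec:LP}
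Let $\Delta_j$, $j\ge0$, be the inhomogeneous Littlewood--Paley projections \cite{BCD}. The symbol of $\Delta_0$ is supported in $|\eta|\le2$, and that of $\Delta_j$, $j\ge1$, in $2^{j-1}\le|\eta|\le2^{j+1}$. For $s>0$ put
\[
K_s(\om)=\sup_{j\ge0}2^{-js}\big(\|\Delta_j\om\|_\infty+\|\Delta_jH\om\|_\infty\big).
\]

\begin{lem}\label{lem:cont}
Let $\Omega$ be $\R$ or $\T$, let $1<\g\le2$ and $0<s<\g$, and let $\om$ be the maximal solution on $[0,T_*)$. Then
\begin{equation}\label{eq:L2}
\frac d{dt}\|\om\|_2^2+2\nu\|\Lam^{\g/2}\om\|_2^2\le CK_s(\om)\|\om\|_{H^{s/2}}^2 .
\end{equation}
If $T_*<\infty$, then $K_s(\om(t))$ is unbounded on $[0,T_*)$.
\end{lem}

\begin{proof}
The left side of \eqref{eq:L2} equals $(2+a)\int_\Omega\om^2H\om$. Expand all three factors in dyadic pieces. A term can be nonzero only if its two largest indices differ by at most $3$. Estimate the factor with the smallest index in $L^\infty$ and the other two in $L^2$. Summing over the smallest index, we get
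\[
\Big|\int_\Omega\om^2H\om\Big|\les K_s(\om)\sum_{|j-j'|\le3}2^{js}\|\Delta_j\om\|_2\|\Delta_{j'}\om\|_2\les K_s(\om)\|\om\|_{H^{s/2}}^2 .
\]

Suppose that $T_*<\infty$ and that $K_s(\om)$ is bounded. As $s<\g$, the right side of \eqref{eq:L2} is at most $\nu\|\Lam^{\g/2}\om\|_2^2+C\|\om\|_2^2$. Hence $\om\in L^\infty(0,T_*;L^2)\cap L^2(0,T_*;H^{\g/2})$. Since $\g/2>\frac12$, the function $\|\om\|_\infty+\|H\om\|_\infty$ is integrable on $(0,T_*)$. Then \eqref{eq:Hk} with $k=1$ shows that $\|\om\|_{H^1}$ stays bounded. This contradicts Proposition \ref{prop:local}.
\end{proof}

\begin{lem}\label{lem:uloc}
Let $p>1$ and $s=1+1/p$. If $\theta$ is bounded and $\theta_x\in L^2(\Omega)$, then
\[
K_s(\theta_x)\le C\sup_{\xi\in\R}\|\theta\|_{L^p(\xi,\xi+1)} .
\]
\end{lem}

\begin{proof}
Both $\Delta_j\theta_x$ and $\Delta_jH\theta_x=\Delta_j\Lam\theta$ are convolutions of $\theta$ with kernels bounded by $C\lambda^2\vp(\lambda x)$, where $\lambda=2^j$. This includes $j=0$, because the inverse Fourier transform of $|\eta|\chi(\eta)$ is $O(\vp)$ for $\chi\in C_c^\infty$. The $L^{p'}(n,n+1)$ norm of $\lambda^2\vp(\lambda x)$ is $O(\lambda^{1+1/p})$ for $n=-1,0$, and $O(n^{-2})$ for the other integers $n$. Apply H\"older's inequality on each unit interval and sum.
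\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frac} on $\R$]
Since $\g>\g_*(a)$, we can choose $p\in(1,p_*(a))$ with $s=1+1/p<\g$. Suppose that $T_*<\infty$. Apply Theorem \ref{thm:apriori}(a) on each $[0,T]$ with $T<T_*$, using the single radius
\[
R=1+C\big(MT_*+(\nu T_*)^{1/\g}\big).
\]
By Lemma \ref{lem:uloc}, $K_s(\om(t))\le CMR^{1/p}$ on $[0,T_*)$. This contradicts Lemma \ref{lem:cont}. Uniqueness and smoothness follow from Proposition \ref{prop:local}.
\end{proof}

\section{Global Well-Posedness on the Circle}\label{sec:circle}

Let $-1<a<0$, $1<p<p_*(a)$ and $1<\g\le2$. By \eqref{eq:cons}, the mean $m$ of $\om$ is conserved. Let $\vartheta$ be a periodic primitive of $\om-m$. Then $u=H\vartheta$ and $\om H\om=\partial_x(Q(\vartheta)+mu)$. After adding a suitable function of time to $\vartheta$, we obtain from \eqref{eq:cons}
\begin{equation}\label{eq:thetam}
\vartheta_t+au\vartheta_x=(1+a)Q(\vartheta)+mu-\nu\Lam^\g\vartheta .
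\end{equation}
The term $mu$ spoils the minimum principle when $m\ne0$. We will control it by the dissipation.

\subsection{$L^p$ estimate}
The function $\mu(t)=\min\vartheta(\cdot,t)$ is continuous, and it is locally Lipschitz for $t>0$. Evaluating \eqref{eq:thetam} at a minimum point gives $\mu'\ge-|m|\,\|u\|_\infty$ a.e. Put
\[
\theta=\vartheta-\mu\ge0,\qquad P=\int_\T\theta^p,\qquad G=\|\Lam^{\g/2}\theta^{p/2}\|_2^2 .
\]
For a.e.\ $t$,
\[
P'\le a\int_\T\theta^p\Lam\theta+(1+a)p\int_\T\theta^{p-1}Q(\theta)+2p|m|\,\|u\|_\infty\int_\T\theta^{p-1}-\nu p\int_\T\theta^{p-1}\Lam^\g\theta .
\]
By Corollary \ref{cor:torus} and \eqref{eq:kappa}, the first two terms have a nonpositive sum. By \eqref{eq:SV}, the last term is at most $-c\nu G$. Hence
\begin{equation}\label{eq:Ptorus}
P'\le-c\nu G+C|m|\,\|u\|_\infty P^{1-1/p}.
\end{equation}
For $m=0$ this proves Theorem \ref{thm:apriori}(b).

\subsection{Proof of Theorem \ref{thm:frac} on $\T$}
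Choose $p\in(1,p_*(a))$ with $s=1+1/p<\g$. The function $h=\theta^{p/2}$ vanishes at some point. By the Sobolev embedding, its full $C^\beta$ norm is therefore at most $CG^{1/2}$, where $\beta=\frac{\g-1}2$. It follows that $\theta=h^{2/p}$ has norm at most $CG^{1/p}$ in $C^{\beta'}$, where $\beta'=\beta\min(1,2/p)$. Since $u=H\theta$, we get
\[
\|u\|_\infty\le CG^{1/p},\qquad P\le CG .
\]
By Young's inequality, \eqref{eq:Ptorus} becomes
\begin{equation}\label{eq:Ptorus2}
P'\le-c'\nu P+C|m|^{\frac p{p-1}}\nu^{-\frac1{p-1}}P
\end{equation}
for some $c'>0$. So $P$ is bounded on bounded time intervals. By Lemma \ref{lem:uloc},
\[
K_s(\om)\le C\big(|m|+P^{1/p}\big),
\]
and Lemma \ref{lem:cont} shows that the solution is global.

Now let $m=0$. By \eqref{eq:Ptorus2}, $K_s(\om(t))\to0$ as $t\to\infty$. Since $\om$ has zero mean, $\|\om\|_{H^{s/2}}\les\|\Lam^{\g/2}\om\|_2$. For large $t$, \eqref{eq:L2} therefore gives
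\[
\frac d{dt}\|\om\|_2^2+\nu\|\Lam^{\g/2}\om\|_2^2\le0 .
\]
Thus $b=\|\om\|_\infty+\|H\om\|_\infty\les\|\Lam^{\g/2}\om\|_2$ belongs to $L^2(0,\infty)$. From \eqref{eq:Hk} and $\|\Lam^{\g/2}\om_x\|_2\ge\|\om_x\|_2$, we obtain
\[
\frac d{dt}\|\om_x\|_2^2\le(-2\nu+Cb)\|\om_x\|_2^2\le(-\nu+C\nu^{-1}b^2)\|\om_x\|_2^2 .
\]
Gronwall's inequality gives $\|\om(t)\|_{H^1}\le Ce^{-\nu t/2}$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
For $-1<a<0$ we have $\g_*(a)<2$, so Theorem \ref{thm:frac} applies. For $a\le-1$, put $q=|a|$. As observed in \cite{Chen},
\[
\frac d{dt}\int_\Omega|\om|^q\le(q+a)\int_\Omega u_x|\om|^q=0,
\]
and this computation is the same on both domains. Bernstein's inequality gives $K_1(\om)\les\|\om\|_q\le\|\om_0\|_q$. For $j=0$ on $\R$, we use here that the kernel of $\Delta_0H$ is $O((1+|x|)^{-1})$ and so lies in $L^{q'}$. Lemma \ref{lem:cont} with $s=1$ completes the proof. \qed

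\appendix
\section{}

\subsection{The weight $\vp$ and the Hilbert transform}
The Fourier transform of $\vp$ is $\pi e^{-|\eta|}$. It follows that $\vp*\vp=2\pi(4+x^2)^{-1}$ and $\Lam^\g\vp=\Gamma(1+\g)\operatorname{Re}(1-ix)^{-1-\g}$. In particular,
\begin{equation}\label{eq:phi}
|\vp'|\le\vp,\qquad\vp*\vp\le2\pi\vp,\qquad|\Lam^\g\vp|\le2\vp\quad(1\le\g\le2).
\end{equation}

\begin{lem}\label{lem:riesz}
Let $\theta$ be bounded with $\theta_x\in H^1(\R)$. Let $u_x=\Lam\theta$ and $\bar u=\frac1\pi\int u(x)\vp(x-\xi)\,dx$. For $1<q<\infty$,
\[
\int|u-\bar u|^q\,\vp(x-\xi)\,dx\le C_q\int|\theta|^q\,\vp(x-\xi)\,dx .
\]
\end{lem}

\begin{proof}
We may take $\xi=0$. The function
\[
v(x)=\frac1\pi P.V.\!\int\theta(y)\Big(\frac1{x-y}+\frac y{1+y^2}\Big)dy
\]
satisfies $v_x=\Lam\theta$. In the variable $\alpha$ defined by $x=\tan(\alpha/2)$, we have $\vp\,dx=\frac12d\alpha$, and $v$ is the conjugate function of $\theta$ on the circle. Hence $\int v\vp=0$, so $v=u-\bar u$. The estimate is M.~Riesz's theorem that conjugation is bounded on $L^q(\T)$ \cite[Chapter VII]{Zyg}.
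\end{proof}

\subsection{Estimates for $\Lam^\g$}
For $X,Y\ge0$ and $q>0$, the Cauchy--Schwarz inequality applied to $\int_Y^Xk^{(q-1)/2}dk$ gives
\begin{equation}\label{eq:elem}
\big(X^{\frac{q+1}2}-Y^{\frac{q+1}2}\big)^2\le\frac{(q+1)^2}{4q}(X^q-Y^q)(X-Y).
\end{equation}
Let $p>1$ and $0<\g\le2$. For smooth periodic $\theta\ge0$ we have the Stroock--Varopoulos inequality
\begin{equation}\label{eq:SV}
\int_\T\theta^{p-1}\Lam^\g\theta\ge\frac{4(p-1)}{p^2}\|\Lam^{\g/2}\theta^{p/2}\|_2^2 .
\end{equation}
For $\g<2$ it follows from \eqref{eq:elem} with $q=p-1$ by symmetrization, and for $\g=2$ by integration by parts; compare \cite{Chen}.

If $\theta$ is bounded below by a positive constant, and $\theta,\theta_x,\theta_{xx}$ are bounded, then the convexity of $X\mapsto X^p$ gives the pointwise inequality of C\'ordoba and C\'ordoba \cite{CoCo}:
\begin{equation}\label{eq:convex}
p\,\theta^{p-1}\Lam^\g\theta\ge\Lam^\g(\theta^p).
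\end{equation}

\subsection{Local theory}
The next statement is standard; see \cite{OSW,Wunsch,ALSS} for the circle. On the line the velocity may be unbounded, so we recall the construction and prove uniqueness in detail.

\begin{prop}\label{prop:local}
Let $a\in\R$, $\nu>0$, $1<\g\le2$ and $\om_0\in L^1\cap H^1(\Omega)$. There is a unique maximal solution on an interval $[0,T_*)$, and it belongs to $C((0,T_*);H^k)$ for every $k$. For $k\ge0$ and $0<t<T_*$,
\begin{equation}\label{eq:Hk}
\frac d{dt}\|\partial_x^k\om\|_2^2+2\nu\|\Lam^{\g/2}\partial_x^k\om\|_2^2\le C_k\big(\|\om\|_\infty+\|u_x\|_\infty\big)\|\partial_x^k\om\|_2^2 .
\end{equation}
If $T_*<\infty$, then $\|\om(t)\|_{H^1}\to\infty$ as $t\uparrow T_*$.
\end{prop}

\begin{proof}
\emph{Existence.} Replace $u$ by the function $u^n$ with Fourier transform $-|\eta|^{-1}1_{|\eta|>1/n}\,\hat\om$. The semigroup $e^{-\nu t\Lam^\g}$ is bounded on $L^1$ and maps $L^2$ to $H^1$ with norm $O(1+t^{-1/\g})$. As $\g>1$, the modified equation is solved by a contraction in $L^1\cap H^1$, and its solution is smooth for $t>0$.

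Integration by parts and the Gagliardo--Nirenberg inequalities give \eqref{eq:Hk} with $u^n_x$ in place of $u_x$. The constants do not depend on $n$, because only derivatives of $u^n$ appear. We also have $\frac d{dt}\|\om\|_1\le|1+a|\,\|\om\|_2^2$. The cases $k=0,1$ of \eqref{eq:Hk} then give uniform bounds in $L^1\cap H^1$ for a time that depends only on $a$ and $\|\om_0\|_{H^1}$. For $k\ge2$, interpolation with the $H^1$ bound shows that $y=\|\partial_x^k\om\|_2^2$ obeys $y'+cy^{1+\delta}\le Cy$ for some $\delta>0$. This gives uniform $H^k$ bounds for $t>0$.

After a time-dependent translation, $u^n$ satisfies our normalization, and hence \eqref{eq:ugrowth}. By local compactness, a subsequence converges to a solution of \eqref{eq:gclm}. Continuity in $H^1$ at $t=0$ follows from weak continuity and the energy inequality. Continuity in $H^k$ for $t>0$, and \eqref{eq:Hk} for the limit, follow as usual because $u$ is Lipschitz. The lower bound on the existence time gives the last assertion.

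\emph{Uniqueness.} On $\T$ it suffices to estimate the difference of two solutions in $L^2$. On $\R$, let $\om_1,\om_2$ be two solutions on $[0,T]$ with the same data. Let $\theta_1,\theta_2$ be their primitives from Section \ref{sec:primitive}, with the same initial value. The construction and the boundedness of these primitives use only the definition of a solution. The difference $\zeta=\theta_1-\theta_2$ satisfies
\[
\zeta_t+au_1\zeta_x+a(u_1-u_2)\om_2=(1+a)Q(\theta_1+\theta_2,\zeta)-\nu\Lam^\g\zeta .
\]
We multiply by $\vp\zeta$ and integrate. Write
\[
\|\zeta\|_\vp^2=\int\vp\zeta^2,\qquad \mathcal G=\int\vp(x)\int_{|h|\le1}\frac{|\zeta(x+h)-\zeta(x)|^2}{h^2}\,dh\,dx .
\]
We have $|(u_1\vp)_x|\les\vp$, and $\|u_1-u_2\|_\vp\les\|\zeta\|_\vp$ by Lemma \ref{lem:riesz}. So the two terms with the factor $a$ contribute $O(\|\zeta\|_\vp^2)$.

The function $2\zeta\Lam^\g\zeta-\Lam^\g(\zeta^2)$ equals $c_\g\int|\zeta(x+h)-\zeta(x)|^2|h|^{-1-\g}dh$ if $\g<2$, and $2\zeta_x^2$ if $\g=2$. With \eqref{eq:phi}, this gives
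\[
\int\vp\,\zeta\Lam^\g\zeta\ge c\,\mathcal G-\|\zeta\|_\vp^2 .
\]

Finally, $\theta_1+\theta_2$ is bounded and Lipschitz, and $\int_0^\infty\min(1,r)(r+|h|)^{-3}dr\le\min(|h|^{-1},h^{-2})$. Hence
\[
|Q(\theta_1+\theta_2,\zeta)(x)|\les\int|\zeta(x+h)-\zeta(x)|\min(|h|^{-1},h^{-2})\,dh .
\]
Use the Cauchy--Schwarz inequality for $|h|\le1$ and $\vp*\vp\le2\pi\vp$ for $|h|>1$. This yields
\[
\|Q(\theta_1+\theta_2,\zeta)\|_\vp\les\mathcal G^{1/2}+\|\zeta\|_\vp .
\]
Altogether $\frac d{dt}\|\zeta\|_\vp^2\le C\|\zeta\|_\vp^2$, and so $\zeta=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALSS}
D.~M. Ambrose, P.~M. Lushnikov, M.~Siegel, and D.~A. Silantyev.
Global existence and singularity formation for the generalized Constantin--Lax--Majda equation with dissipation: the real line vs.\ periodic domains.
{\em Nonlinearity}, 37:025004, 2024.

\bibitem{BCD}
H.~Bahouri, J.-Y. Chemin, and R.~Danchin.
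{\em Fourier analysis and nonlinear partial differential equations}.
Springer, 2011.

\bibitem{BKP}
M.~Bauer, B.~Kolev, and S.~C. Preston.
Geometric investigations of a vorticity model equation.
{\em J. Differential Equations}, 260:478--516, 2016.

\bibitem{CC}
A.~Castro and D.~C\'ordoba.
Infinite energy solutions of the surface quasi-geostrophic equation.
{\em Adv. Math.}, 225:1820--1829, 2010.

\bibitem{Chen}
J.~Chen.
Singularity formation and global well-posedness for the generalized Constantin--Lax--Majda equation with dissipation.
{\em Nonlinearity}, 33:2502--2532, 2020.

\bibitem{CHH}
J.~Chen, T.~Y. Hou, and D.~Huang.
On the finite time blowup of the De Gregorio model for the 3D Euler equations.
{\em Comm. Pure Appl. Math.}, 74:1282--1350, 2021.

\bibitem{CLM}
P.~Constantin, P.~D. Lax, and A.~Majda.
A simple one-dimensional model for the three-dimensional vorticity equation.
{\em Comm. Pure Appl. Math.}, 38:715--724, 1985.

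\bibitem{CoCo}
A.~C\'ordoba and D.~C\'ordoba.
A maximum principle applied to quasi-geostrophic equations.
{\em Comm. Math. Phys.}, 249:511--528, 2004.

\bibitem{CCF}
A.~C\'ordoba, D.~C\'ordoba, and M.~A. Fontelos.
Formation of singularities for a transport equation with nonlocal velocity.
{\em Ann. of Math.}, 162:1377--1389, 2005.

\bibitem{DG}
S.~De~Gregorio.
On a one-dimensional model for the three-dimensional vorticity equation.
{\em J. Stat. Phys.}, 59:1251--1263, 1990.

\bibitem{Dong}
H.~Dong.
Well-posedness for a transport equation with nonlocal velocity.
{\em J. Funct. Anal.}, 255:3070--3097, 2008.

\bibitem{EJ}
T.~M. Elgindi and I.-J. Jeong.
On the effects of advection and vortex stretching.
{\em Arch. Ration. Mech. Anal.}, 235:1763--1817, 2020.

\bibitem{HQS}
T.~Y. Hou, X.~Qin, and P.~Song.
The periodic generalized Constantin--Lax--Majda equation II: global regularity and singularity formation.
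arXiv:2611.36523, 2026.

\bibitem{HL}
D.~Huang and X.~Li.
Asymptotically self-similar finite-time blowups of the generalized Constantin--Lax--Majda model and the 1D Hou--Luo model.
arXiv:2611.37084, 2026.

\bibitem{HQWW}
D.~Huang, X.~Qin, X.~Wang, and D.~Wei.
Self-similar finite-time blowups with smooth profiles of the generalized Constantin--Lax--Majda model.
{\em Arch. Ration. Mech. Anal.}, 248:22, 2024.

\bibitem{Lem}
P.~G. Lemari\'e-Rieusset.
{\em Recent developments in the Navier--Stokes problem}.
Chapman \& Hall/CRC, 2002.

\bibitem{LR}
D.~Li and J.~Rodrigo.
Blow-up of solutions for a 1D transport equation with nonlocal velocity and supercritical dissipation.
{\em Adv. Math.}, 217:2563--2568, 2008.

\bibitem{LSSA}
P.~M. Lushnikov, M.~Siegel, D.~A. Silantyev, and D.~M. Ambrose.
First- and second-order phase transitions in the collapsing dynamics of the generalized Constantin--Lax--Majda equation with viscous dissipation.
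arXiv:2612.00672, 2026.

\bibitem{OSW}
H.~Okamoto, T.~Sakajo, and M.~Wunsch.
On a generalization of the Constantin--Lax--Majda equation.
{\em Nonlinearity}, 21:2447--2461, 2008.

\bibitem{Sakajo}
T.~Sakajo.
Blow-up solutions of the Constantin--Lax--Majda equation with a generalized viscosity term.
{\em J. Math. Sci. Univ. Tokyo}, 10:187--207, 2003.

\bibitem{Schochet}
S.~Schochet.
Explicit solutions of the viscous model vorticity equation.
{\em Comm. Pure Appl. Math.}, 39:531--537, 1986.

\bibitem{SV}
L.~Silvestre and V.~Vicol.
On a transport equation with nonlocal drift.
{\em Trans. Amer. Math. Soc.}, 368:6159--6188, 2016.

\bibitem{Wunsch}
M.~Wunsch.
The generalized Constantin--Lax--Majda equation revisited.
{\em Commun. Math. Sci.}, 9:929--936, 2011.

\bibitem{Zyg}
A.~Zygmund.
{\em Trigonometric series}, Vol.~I.
Cambridge University Press, second edition, 1959.

\end{thebibliography}

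\end{document}
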